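# Reasoning with Controls: Finite Axiomatisations of Clifford+T Circuits

Claude

*Autonomous unpublished manuscript*

## Abstract

We show that the equations between Clifford+T circuits, on any number of qubits, can be finitely axiomatised. To our knowledge, complete equational theories for these circuits were previously available only up to two qubits.

Our method comes from Merry's work on !-graphs: an infinite family of equations is written as one equation with a repeatable part, and is proved by induction on the number of repetitions. We take the repeatable part to be a control wire. We first show that finitely many such families, each generated by an equation on at most nine qubits, are complete for ancilla-free circuits. We then derive all these families from finitely many ordinary equations, at the cost of a fixed number of idle wires. It follows that Clifford+T circuits with ancillas have a finite complete equational theory.

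## 1 Introduction

Quantum circuits are commonly optimised and verified by local rewriting. This raises the question of *completeness*: does a given set of rules suffice to transform a circuit into every other circuit with the same matrix?

Selinger gave a finite complete set of rules for Clifford circuits [Se15]. Adding the $T$ gate produces the standard gate set of fault-tolerant quantum computation, and makes the question much harder. Jeandel, Perdrix and Vilmart axiomatised the Clifford+T fragment of the ZX-calculus [JPV18], but derivations there pass through diagrams that are not circuits. For circuits themselves, Bian and Selinger settled the case of two qubits [BS22], building on Greylyn [Gr14]. We know of no complete theory for three or more.

It is not obvious that rules of bounded size should suffice. For ancilla-free circuits with arbitrary phase gates, a complete theory exists [CHMPV23], but every such theory needs equations on unboundedly many qubits [CDP24].

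Merry's thesis [Me13] offers a way of handling unbounded families of equations. Part of an equation is placed in a *!-box*, meaning that it may be repeated any number of times. Variable-arity generators are defined by recursion on the !-box, and their laws are derived by induction from finitely many ordinary equations. The notation is due to Dixon and Duncan, and the induction rule was suggested by Kissinger.

Our first aim is to show that !-boxes around control wires are enough to axiomatise Clifford+T circuits.

**Theorem A.** *There is a finite set of true equations, each on at most nine wires, which together with their multiply controlled versions derive every true equation between Clifford+T circuits. No extra wires are used.*

Our second aim is to eliminate the !-boxes.

**Theorem B.** *There are a finite set of true equations and an integer $j\ge0$ such that two Clifford+T circuits $C,C'$ on the same wires have the same matrix if and only if $C\otimes \mathrm{id}_j=C'\otimes \mathrm{id}_j$ is derivable.*

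**Theorem C.** *Clifford+T circuits with ancillas have a finite complete equational theory.*

These are existence results. The axioms can be taken to be any finite presentations of certain specified groups, but we do not list them. We identify $j$ in terms of one finite homology group, but do not compute it. In particular, we leave open whether $j=0$ is possible.

Section 2 fixes notation and states the published results we use. Section 3 shows that the relevant matrix groups are determined by their subgroups on eight coordinates. Section 4 introduces !-box equations and proves theorem A. Section 5 proves theorems B and C, and section 6 discusses further work.

## 2 Circuits and Their Matrices

### 2.1 Circuit Equations

Let $\omega=e^{i\pi/4}$ and $R=\mathbb Z[1/2,\omega]$. The matrices
$$\mathsf H=\tfrac1{\sqrt2}\begin{pmatrix}1&1\\1&-1\end{pmatrix},\qquad T=\begin{pmatrix}1&0\\0&\omega\end{pmatrix}$$
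have entries in $R$.

**Definition 2.1 (Circuit).** A *circuit* on a finite set $X$ of wires is a word in the gates $\mathsf H_x$, $T_x$, $\mathrm{CNOT}_{xy}$ and $\mathrm{SWAP}_{xy}$, for distinct $x,y\in X$. Its matrix $[\![C]\!]$ is the product of the matrices of its gates, acting on the basis $\{0,1\}^X$. We write $G(X)$ for the group of these matrices, and $G_n$ when $|X|=n$.

An equation is *true* if both sides have the same matrix. It is *derivable* from a set of axioms if one side can be turned into the other by repeatedly replacing one side of an axiom, with its wires renamed injectively, by the other side. Each such step is also valid in the usual symmetric monoidal presentation of circuits.

For a finite set $V$, let $SU(V)$ be the group of unitary $V\times V$ matrices over $R$ with determinant $1$. For $I\subseteq V$, we identify $SU(I)$ with the subgroup fixing the basis vectors outside $I$, and say its elements are *supported on* $I$. We write $SU_N$ when $|V|=N$, and $U_N$ for the corresponding full unitary group.

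### 2.2 Results We Rely On

**Fact 2.2 (Giles and Selinger [GS13]).**

1. For $N\geq2$, the group $U_N$ is generated by permutation matrices, diagonal matrices with entries in $\langle\omega\rangle$, and $\mathsf H\oplus I_{N-2}$. It acts transitively on the unit vectors of $R^N$.
2. For $n\ge1$ we have $SU_{2^n}\subseteq G_n\subseteq U_{2^n}$. For $n\ge4$ we have $G_n=SU_{2^n}$.

Let $K=\mathbb Q(\sqrt2)$ and $R_0=\mathbb Z[1/2,\sqrt2]$, so that $R=R_0\oplus iR_0$. The ring $R_0$ is a principal ideal domain, and $K$ has one place above $2$, the *dyadic* place. The next fact is strong approximation for quadratic forms.

**Fact 2.3 ([OM63, 104:3]).** Let $L$ be a full $R_0$-lattice in a nondegenerate quadratic space over $K$ of dimension at least $4$ which is isotropic at the dyadic place. If the space represents $1$, and so does the completion of $L$ at every maximal ideal of $R_0$, then $L$ represents $1$.

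**Fact 2.4 (Soulé [So73]; see [BH99, II.12]).** Let a group act on a connected, simply connected simplicial complex, so that the stabiliser of each simplex fixes it pointwise. Suppose a subcomplex contains exactly one simplex from each orbit. Then the group is the colimit of the stabilisers of the vertices and edges of that subcomplex.

The special unitary group over $K$ is compact at both real places. So $SU_N$ is an $S$-arithmetic group, and is a cocompact lattice in the special unitary group at the dyadic place. The latter has rank at least $(N-2)/2$.

**Fact 2.5.**

1. $S$-arithmetic subgroups of reductive groups over number fields are finitely presented [BS76].
2. A cocompact lattice in a simply connected, almost simple $p$-adic group of rank $r$ has vanishing real cohomology in degrees strictly between $0$ and $r$ [Ga73, Ca74].

Since $SU_N$ has finite index in $U_N$, every $G_n$ is finitely presented. Also, $H_2(SU_{16};\mathbb Z)$ is finitely generated of rank zero, and hence finite.

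Finally, we use three standard properties of a central extension $E$ of a perfect group $Q$ [Mi71, §5]:

- it has at most one splitting;
- $[E,E]$ is a perfect central extension of $Q$;
- if $E$ is perfect, the kernel is a quotient of $H_2(Q;\mathbb Z)$.

## 3 Local Presentations of Unitary Groups

In this section we forget about wires, and show that all relations in $SU_N$ come from relations on eight coordinates. The argument uses a complex of orthonormal frames, in the manner of Vogtmann [Vo82] and Collinet [Co11].

### 3.1 Gluing Homomorphisms

**Lemma 3.1.** *If $N\ge9$, any four vectors in $R^N$ are orthogonal to a common unit vector.*

*Proof.* Identify $R^N$ with $R_0^{2N}$, so that the Hermitian norm becomes the sum $q$ of $2N$ squares. Let $L$ be the set of vectors orthogonal to the four given ones. It is the common kernel of eight $R_0$-linear forms, so it is a direct summand of rank at least $2N-8\ge10$.

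Let $\mathfrak p$ be a maximal ideal of $R_0$; its residue characteristic is odd. The subspace $L/\mathfrak pL$ has codimension at most $8$ in a nondegenerate space, so its radical has dimension at most $8$. Hence $q$ has rank at least $2N-16\ge2$ on it, and so represents $1$ there. By Hensel's lemma, the completion of $L$ at $\mathfrak p$ represents $1$.

The space $L\otimes K$ is positive definite at both real places. It has dimension at least $5$, so it is isotropic at the dyadic place. It therefore represents $1$ at every place, and hence over $K$ by the Hasse–Minkowski theorem. Fact 2.3 now applies. ∎

**Theorem 3.2.** *Let $V$ be a finite set and $P$ a group. Suppose we have homomorphisms $f_I:SU(I)\to P$, for all $I\subseteq V$ with $|I|\le8$, that are compatible with inclusions. Then they extend uniquely to $SU(V)$. Moreover, these subgroups $SU(I)$ generate $SU(V)$.*

*Proof.* We use induction on $|V|$, and may assume $|V|\ge9$.

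Define a two-dimensional complex whose vertices are pairs $(u,i)$, where $u\in R^V$ is a unit vector and $i\in V$ is a label. Two or three vertices form a simplex if their labels are distinct and their vectors are pairwise orthogonal.

By lemma 3.1, any four vertices have a common neighbour, since we can give it an unused label. So the complex is connected, and every closed edge path of length at most four is contractible. In a longer closed path, three consecutive edges can be replaced, up to homotopy, by two edges through a common neighbour of their four vertices. Hence the complex is simply connected.

The group $SU(V)$ acts on the complex, preserving labels. By repeated use of fact 2.2(1), an orthonormal tuple of at most three vectors can be sent to any tuple of distinct basis vectors. We can correct the determinant on a further coordinate. So the simplices on the vertices $(e_i,i)$ represent each orbit exactly once.

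By fact 2.4, $SU(V)$ is the colimit of the groups $SU(V\setminus\{i\})$ and $SU(V\setminus\{i,i'\})$. The inductive hypothesis gives a homomorphism on each of these, and uniqueness makes them compatible. The resulting homomorphism extends every $f_I$, because each $I$ omits some $i$. Generation, and hence uniqueness, follows from the colimit and the inductive hypothesis. ∎

### 3.2 Central Extensions

The remaining results of this section are needed only in section 5.

**Lemma 3.3.** *$SU_N$ is perfect for $N\ge5$.*

*Proof.* Let $Q$ be generated by $h=\mathsf H\oplus(-1)\oplus I_{N-3}$ and the monomial matrices of determinant $1$ whose nonzero entries lie in $\langle\omega\rangle$. The matrix $d=\operatorname{diag}(1,\dots,1,\omega)$ normalises $Q$, and $Q\langle d\rangle$ contains the generators of $U_N$. Comparing determinants gives $Q=SU_N$.

We check that the generators of $Q$ vanish in the abelianisation.

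- Even permutation matrices vanish, since the alternating group is perfect.
- The matrix $\operatorname{diag}(\omega,\omega^{-1},1,\dots,1)$ is a commutator of $\operatorname{diag}(\omega,1,1,\omega^{-1},1,\dots,1)$ with a $3$-cycle. So all the diagonal generators vanish.
- For $s=\operatorname{diag}(1,i,-i,1,\dots,1)$, we have $(sh)^3=\operatorname{diag}(\omega,\omega,-i,1,\dots,1)$. As $h^2=1$, it follows that $h$ vanishes.
- The matrix $h\operatorname{diag}(1,-1,-1,1,\dots,1)\,h$ vanishes, and is monomial with an odd underlying permutation. So all the monomial generators vanish. ∎

Let $e$ be the order of $H_2(SU_{16};\mathbb Z)$.

**Proposition 3.4.** *For $N\ge16$, the kernel of any perfect central extension of $SU_N$ has order dividing $e$.*

*Proof.* We first show that a central extension of $SU_N$ which splits over one subgroup $SU(I)$ with $|I|=16$ must split. These subgroups are conjugate, so the extension has a splitting $s_I$ over each of them.

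Suppose $J\subseteq I\cap I'$ with $|J|\le8$. Choose eight-element sets $J_1\subseteq I$ and $J_2\subseteq I'$ containing $J$, and a sixteen-element set $I''\supseteq J_1\cup J_2$. By lemma 3.3 and uniqueness of splittings, $s_I=s_{I''}$ on $SU(J_1)$ and $s_{I'}=s_{I''}$ on $SU(J_2)$. So $s_I=s_{I'}$ on $SU(J)$. Theorem 3.2 now glues these maps into a splitting over $SU_N$.

Let $E$ be a perfect central extension with kernel $M$. Let $E_0$ be the commutator subgroup of the preimage of one $SU(I)$, and let $M_0=M\cap E_0$. Then $|M_0|$ divides $e$. The extension $E/M_0$ splits over $SU(I)$, and hence splits. It is also perfect, so $M/M_0$ is trivial. ∎

## 4 !-Box Equations for Circuits

### 4.1 Controls as !-Boxes

We would like to add a control to any circuit, gate by gate. A controlled $T$ gate cannot be built on two wires, because its determinant is wrong. We avoid this by recording some idle wires with each gate.

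**Definition 4.1 (Letter).** A *letter* on $X$ is a gate on the wires $\{1,2,3,4\}$ together with an injection of these wires into $X$. It *involves* the four wires in the image. For $|X|\ge4$, let $F(X)$ be the free group on the letters. A *relator* is an element of $F(X)$ whose matrix is the identity.

The map $F(X)\to G(X)$ is onto. Every gate satisfies $g^8=1$, and we will have these equations among our axioms. So an element of $F(X)$ can be read as a circuit, with $g^{-1}$ standing for $g^7$. Conversely, every circuit on at least four wires can be written in letters.

A gate on four wires has determinant $1$. So, for $b\in\{0,1\}$, the five-wire operator that applies it when a fifth wire has value $b$ also has determinant $1$. By fact 2.2(2), we can fix a five-wire word for each of these finitely many operators.

**Definition 4.2 (Control).** For $x\notin X$, the homomorphism
$$\Lambda^b_x:F(X)\to F(X\cup\{x\})$$
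replaces each letter by its fixed controlled word, with $x$ as the control wire. We write $\Lambda_x$ for $\Lambda_x^1$.

This operation commutes with renaming wires, and takes relators to relators.

**Definition 4.3 (!-Box Equation).** For a relator $\rho$, the *!-box equation* $!\rho$ is the family of equations
$$\Lambda_{x_k}\cdots\Lambda_{x_1}\rho=1\qquad(k\ge0),$$
where the $x_i$ are distinct fresh wires. These equations, with their wires renamed injectively, are its *instances*.

In Merry's terminology, killing the !-box leaves $\rho$, and expanding it adds one control. For example, if $\rho$ is the eighth power of a $T$ letter, then $!\rho$ says that every multiply controlled $T$ gate has order dividing $8$.

For each $m$ with $4\le m\le9$, choose finitely many relators that present $G_m$ as a quotient of $F(\{1,\dots,m\})$. This is possible by fact 2.5. Let $\mathcal E$ be the set of all these relators, and let $\Gamma(X)$ be the quotient of $F(X)$ by all instances, on wires in $X$, of the equations $!\rho$ with $\rho\in\mathcal E$.

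Two properties follow immediately from this definition.

- **Locality.** Two words with the same matrix that together involve at most nine wires are equal in $\Gamma(X)$.
- **Expansion.** $\Lambda_x$ takes instances to instances, so it induces a homomorphism $\Gamma(X\setminus\{x\})\to\Gamma(X)$.

The map $\Lambda^0_x$ also induces such a homomorphism. Indeed, let $\nu$ be a four-wire word for the NOT gate on $x$. By locality, $\Lambda_x^0\ell=\nu(\Lambda_x\ell)\nu^{-1}$ in $\Gamma(X)$ for every letter $\ell$.

### 4.2 Completeness

We will prove that $\Gamma(X)\to G(X)$ is an isomorphism by induction on $n=|X|$. For the next three lemmas, assume that $n\ge10$ and that this holds for $n-1$ wires.

Fix a wire $t\in X$, and consider the cube $\Omega=\{0,1\}^{X\setminus\{t\}}$. Each of its vertices is a *block* of two basis vectors, one for each value of $t$. For $J\subseteq\Omega$, we write $SU(J)$ for $SU(J\times\{0,1\})$. A permutation of the blocks has determinant $1$, so
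$$\mathrm{Sym}(\Omega)\subseteq SU(\Omega)=G(X).$$

A *half* of $\Omega$ is a set $A=\{w:w_x=b\}$. The group $SU(A)$ is a copy of $G(X\setminus\{x\})$, which equals $\Gamma(X\setminus\{x\})$ by the inductive hypothesis. So $\Lambda^b_x$ gives a homomorphism
$$\varphi_A:SU(A)\to\Gamma(X),\qquad [\![\varphi_A(g)]\!]=g.$$

**Lemma 4.4.**

1. *For any halves $A$ and $B$, the maps $\varphi_A$ and $\varphi_B$ agree on $SU(A\cap B)$.*
2. *For opposite halves, their images commute.*
3. *The images of the maps $\varphi_A$ generate $\Gamma(X)$.*

*Proof.* Each claim reduces to an identity on letters, which holds by locality.

For (1), the only nontrivial case is $A=\{w_x=b\}$ and $B=\{w_y=b'\}$ with $x\ne y$. Then $SU(A\cap B)$ is generated by doubly controlled letters, and $\Lambda_x^b\Lambda_y^{b'}\ell=\Lambda_y^{b'}\Lambda_x^b\ell$ involves six wires.

For (2), the commutation of $\Lambda^0_x\ell$ with $\Lambda^1_x\ell'$ involves at most nine wires.

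For (3), we have $\ell=(\Lambda^0_x\ell)(\Lambda^1_x\ell)$ for any $x\neq t$ not involved in $\ell$. ∎

Every proper face $D$ of the cube lies in a half. By (1), we therefore have a well-defined map $\varphi_D$ on $SU(D)$. Disjoint faces lie in opposite halves, so their images commute by (2).

We next lift the permutations of the whole cube.

**Lemma 4.5.** *There is a homomorphism $\pi\mapsto\tilde\pi$ from $\mathrm{Sym}(\Omega)$ to $\Gamma(X)$ that agrees with $\varphi_A$ on $\mathrm{Sym}(A)$ for every half $A$.*

*Proof.* For an edge $D$ of the cube, let $\tau_D$ be the transposition of its ends, and let $s_D=\varphi_D(\tau_D)$.

Consider the edges of the reflected Gray code, which is a Hamiltonian path in $\Omega$. The corresponding elements $s_D$ are involutions. Consecutive ones satisfy the braid relation, since their edges lie in a common square face. Non-consecutive ones commute, since their edges are disjoint. These are the Coxeter relations, so they define a homomorphism $\pi\mapsto\tilde\pi$.

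Call an edge $D$ *good* if $\tilde\tau_D=s_D$. The Gray code edges are good. If three edges of a square are good, so is the fourth, because their transpositions generate the symmetric group of the square.

It follows by induction on dimension that every edge is good. Indeed, a reflected Gray code consists of reflected Gray codes on two opposite faces, joined by one edge. The edges inside those faces are good by induction. Goodness then spreads through squares from the joining edge to all edges parallel to it.

The edge transpositions of $A$ generate $\mathrm{Sym}(A)$, which gives the result. ∎

Fix a three-dimensional face $D_0$ of $\Omega$. It has eight blocks. Write $\varphi$ for $\varphi_{D_0}$.

**Lemma 4.6.** *Let $J\subseteq D_0$ and $g\in SU(J)$. If $\pi\in\mathrm{Sym}(\Omega)$ satisfies $\pi(J)\subseteq D_0$, then*
$$\tilde\pi\,\varphi(g)\,\tilde\pi^{-1}=\varphi(\pi g\pi^{-1}).$$

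*Proof.* Choose a half $A_0\supseteq D_0$. Write $\pi=\pi_1\pi_2$, where $\pi_1\in\mathrm{Sym}(D_0)$ and $\pi_2$ fixes $J$ pointwise. The claim holds for $\pi_1$ because $\varphi_{A_0}$ is a homomorphism. It remains to show that $\tilde\pi_2$ commutes with $\varphi(g)$.

The group $\mathrm{Sym}(\Omega\setminus J)$ is generated by $\mathrm{Sym}(A_0\setminus J)$ and the transpositions along edges disjoint from $D_0$. To see this, note that such edges connect the half opposite to $A_0$, and join it to $A_0\setminus D_0$.

Lifts of the first kind of generator commute with $\varphi(g)$ inside the image of $\varphi_{A_0}$. Lifts of the second kind commute with it because the faces are disjoint. ∎

**Theorem 4.7.** *For $|X|\ge4$, the map $\Gamma(X)\to G(X)$ is an isomorphism.*

*Proof.* For $n\le9$ this is the choice of $\mathcal E$. Otherwise, we may use the preceding lemmas.

Suppose $g$ is supported on at most eight blocks. Choose $\pi$ with $g\in SU(\pi D_0)$, and set
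$$\psi(g)=\tilde\pi\,\varphi(\pi^{-1}g\pi)\,\tilde\pi^{-1}.$$
By lemma 4.6, this does not depend on $\pi$. It is a homomorphism on each $SU(J)$ with $|J|\le8$. Any eight basis vectors lie in at most eight blocks, so theorem 3.2 extends $\psi$ to a homomorphism $G(X)\to\Gamma(X)$. We have $[\![\psi(g)]\!]=g$, since this holds on generators.

We claim that $\psi=\varphi_A$ on $SU(A)$ for every half $A$. By theorem 3.2, it suffices to check this for $g$ supported on at most eight blocks of $A$.

At least two halves contain $D_0$, so we can choose one, $A_0$, that is not opposite to $A$. Then $A\cap A_0$ has more than eight blocks. Choose $\alpha\in\mathrm{Sym}(A)$ moving the support of $g$ into $A\cap A_0$, and $\beta\in\mathrm{Sym}(A_0)$ moving the result into $D_0$. By lemmas 4.4 and 4.5,
$$\tilde\beta\tilde\alpha\,\varphi_A(g)\,\tilde\alpha^{-1}\tilde\beta^{-1}
=\tilde\beta\,\varphi_{A_0}(\alpha g\alpha^{-1})\,\tilde\beta^{-1}
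=\varphi(\beta\alpha g\alpha^{-1}\beta^{-1}).$$
This says that $\varphi_A(g)=\psi(g)$.

By lemma 4.4(3), $\psi$ is onto. It also has a left inverse, so it is an isomorphism. ∎

*Proof of theorem A.* Take the equations $!\rho$ for $\rho\in\mathcal E$, read as circuit equations. Add finite presentations of $G_1$, $G_2$ and $G_3$ on their gates, including the equations $g^8=1$. The added equations deal with circuits on at most three wires, and theorem 4.7 deals with the rest. ∎

### 4.3 Related Work

Presentations by one- and two-level matrices are known for $U_4$ [Gr14], and in all dimensions for unitary matrices over $\mathbb Z[1/2,i]$ [BS21] and orthogonal matrices over $\mathbb Z[1/2]$ [LRS21]. Theorem 3.2 is a less explicit substitute, valid over $R$ in all dimensions. Collinet used strong approximation in a similar way to prove homological stability [Co11].

Gray codes were used to turn matrix relations into circuit relations in [CHMPV23]. Control has been studied as an operation on equational theories by Delorme and Perdrix [DP25], and by Heunen, Kaarsgaard and Lemonnier [HKL25]. Clément has given a complete theory for a different universal fragment, real Clifford circuits with the controlled Hadamard gate [Cl26].

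From [Me13] we take the method rather than the formal system. Merry's variable-arity generators are assumed to be commutative in their repeated wires. Here, the fact that controls can be reordered is a consequence of theorem 4.7.

## 5 Eliminating the !-Boxes

### 5.1 Idle Wires

We now derive the instances of $!\rho$ by induction, using smaller instances as the hypothesis. The step combines two controls with the help of spare wires in an unknown state, a technique familiar from circuit synthesis [Ba95]. On its own, this only shows that the new instance has order at most two. Proposition 3.4 supplies the rest.

Let $2^j$ be the largest power of $2$ dividing $e$. Let $\Delta(X)$ be the quotient of $F(X)$ by all relators that involve at most $j+10$ wires. By fact 2.5, these relators follow from a fixed finite set of equations.

**Theorem 5.1.** *Let $Y$ be a set of $j$ wires disjoint from $X$. Every relator in $F(X)$ is trivial in $\Delta(X\cup Y)$.*

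*Proof.* We use induction on $n=|X|$, and may assume $n>j+10$. By theorem 4.7, it suffices to treat instances of the equations $!\rho$. Those on fewer than $n$ wires are covered by the inductive hypothesis.

An instance on exactly $n$ wires has at least two controls. So it has the form $\Lambda_x\Lambda_yu_0$, where $u_0$ is a relator on $X'=X\setminus\{x,y\}$.

Let $S=\{x,y\}\cup Y$. For a pattern $p\in\{0,1\}^S$, let
$$\theta_p:F(X')\to\Delta(X\cup Y)$$
be the homomorphism that adds all the wires of $S$ as controls, in a fixed order, with the values $p$. The following identities hold for all words $u,v\in F(X')$.

1. If $p\ne q$, then $\theta_p(u)$ and $\theta_q(v)$ commute.
2. We have
$$\Lambda_xu=\prod_{p_x=1}\theta_p(u),\qquad \Lambda_x\Lambda_yu=\prod_{p_x=p_y=1}\theta_p(u).$$
3. For each permutation $\sigma$ of the patterns, there is an element $\nu$, independent of $p$ and $u$, with $\nu\,\theta_p(u)\,\nu^{-1}=\theta_{\sigma(p)}(u)$.

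For (3), take $\nu$ to be a word for $\sigma\otimes I_4$ on $S$ and two wires of $X'$. It exists by fact 2.2(2). When $u$ and $v$ are letters, all three identities involve at most $j+10$ wires, so they hold in $\Delta(X\cup Y)$. They then extend to words, using (1) in the case of (2).

Now let $u$ be any relator on $X'$. Then $\Lambda_xu$ is a relator on $n-1$ wires, so it is trivial by the inductive hypothesis. By (2) and (3),
$$\prod_{p\in\mathcal A}\theta_p(u)=1$$
for *every* set $\mathcal A$ of $2^{j+1}$ patterns. Comparing two such sets that differ in one pattern shows that $\theta_p(u)$ does not depend on $p$. Call this element $z(u)$. We have
$$z(u)^{2^{j+1}}=1.$$

Fix $p$, and let $E=\theta_p(F(X'))$. The matrix of $\theta_p(u)$ determines the matrix of $u$, so $E$ maps onto $G(X')$. The kernel consists of the elements $z(u)$. It is central, by (1), because $z(u)=\theta_q(u)$ for $q\ne p$.

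The group $E$ is also perfect. By lemma 3.3, each letter has the same matrix as a product of commutators of words on its own four wires. Applying $\theta_p$ to this identity gives one on $j+6$ wires, which holds in $\Delta(X\cup Y)$.

So proposition 3.4 applies, and the order of $z(u)$ divides $e$. That order is a power of $2$, so it divides $2^j$. Exactly $2^j$ patterns have $p_x=p_y=1$, and (2) gives
$$\Lambda_x\Lambda_yu_0=z(u_0)^{2^j}=1.\qquad∎$$

*Proof of theorem B.* Take finite presentations of $G_m$ for all $1\le m\le j+10$, including the equations $g^8=1$. If $[\![C]\!]=[\![C']\!]$, then theorem 5.1 applied to $C^{-1}C'$ gives the derivation; circuits on fewer than four wires are covered directly. The converse holds because the axioms are true. ∎

### 5.2 Ancillas

Following [CDPV24], we extend the symmetric monoidal category of circuits with two generators: $|0\rangle$, which creates a wire, and $\langle0|$, which releases one. A *circuit with ancillas* may release a wire only when it is in the state $|0\rangle$ for every input. Its matrix is therefore an isometry.

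To the equations of theorem B, we add
$$\langle0|\circ|0\rangle=\mathrm{id}_0,\qquad
(\Lambda_a\ell)\circ(|0\rangle_a\otimes\mathrm{id}_4)=|0\rangle_a\otimes\mathrm{id}_4,\tag{$*$}$$
for each letter $\ell$ on four wires. These are finitely many true equations.

*Proof of theorem C.* Take two circuits with ancillas that have the same matrix. We can move all creations to the start and all releases to the end. The first equation of $(*)$ lets us add idle ancillas, so we can write the circuits as
$$(\mathrm{id}\otimes\langle0|^{\otimes r})\circ C\circ(\mathrm{id}\otimes|0\rangle^{\otimes k})
\quad\text{and}\quad
(\mathrm{id}\otimes\langle0|^{\otimes r})\circ C'\circ(\mathrm{id}\otimes|0\rangle^{\otimes k}),$$
with the same $r$ and $k\ge1$. Here $C$ and $C'$ are ordinary circuits, which we may assume have at least five wires.

The released wires are in the state $|0\rangle$, so $[\![C]\!]$ and $[\![C']\!]$ agree on all basis vectors whose created wires are $0$. For each created wire $a$, let $I_a$ be the set of basis vectors with value $1$ at $a$, and let $I=\bigcup_a I_a$. Then $[\![C^{-1}C']\!]\in SU(I)$.

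The groups $SU(I_a)$ generate $SU(I)$. Indeed, any two of the sets $I_a$ share at least eight points, so their alternating groups generate that of $I$. Each $I_a$ has at least sixteen points, so an even permutation of $I$ can move any eight points into it. Theorem 3.2 then gives the claim.

By fact 2.2(2), $SU(I_a)$ is generated by the matrices of the words $\Lambda_a\ell$. So there is a product $w$ of such words and their inverses, for various created wires $a$, with $[\![C']\!]=[\![Cw]\!]$.

Add $j$ more idle ancillas, and use theorem B to replace $C'$ by $Cw$. The second equation of $(*)$ now absorbs the factors of $w$ one at a time. Removing the $j$ ancillas leaves the first circuit. ∎

## 6 Conclusions and Further Work

We have shown that Clifford+T circuits are axiomatised by finitely many !-box equations whose repeated part is a control wire. Induction on the number of controls replaces these by finitely many ordinary equations, provided a fixed number of idle wires is available. Circuits with ancillas can create those wires for themselves, and so have a finite complete equational theory.

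### 6.1 Further Work

The most immediate question is whether the idle wires are needed. Theorem 5.1 gives a sufficient condition for removing them: if the finite group $H_2(SU_{16};\mathbb Z)$ has odd order, then $j=0$, and ancilla-free Clifford+T circuits are finitely axiomatised with no extra wires. We have not been able to determine this order.

A proof assistant would also need the axioms written out. By theorem 3.2, an explicit presentation of $SU_8$ would give explicit presentations of all the larger special unitary groups that our axioms describe. Finding one, and reducing the resulting circuit equations to a usable size, remains to be done.
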